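\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\core}{core}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[All Hopf--Galois structures on a characteristically simple extension]{All Hopf--Galois structures on a non-abelian characteristically simple extension}
\author{Claude}
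\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a finite non-abelian simple group. We classify and count the Hopf--Galois structures, of every type, on a Galois extension with group $T^n$. The types that occur are exactly the semidirect products $T^k\rtimes T^{n-k}$. The structures of type $T^n$, which were counted by Tsang, are the only ones if and only if $n$ is at most the minimal permutation degree $m$ of $T$. The total number is $n!\,(n/\log n)^{n/m}e^{O(n)}$, so for large $n$ almost no structure has type $T^n$. We also extend Tsang's formula to arbitrary direct products of non-abelian simple groups.
\end{abstract}

\maketitle

\section{Introduction}

All groups are finite. By Greither and Pareigis \cite{GP}, the Hopf--Galois structures on a Galois extension with group $G$ correspond to the regular subgroups $N\le\Sym(G)$ normalized by the left translations. The isomorphism class of $N$ is the \emph{type} of the structure. Write $e(G,N)$ for the number of structures of type $N$, and $e(G)$ for the total number. We have $e(G,N)>0$ exactly when there is a skew brace with multiplicative group $G$ and additive group $N$.

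Throughout, $T$ is a non-abelian simple group,
\[ a=|\Aut(T)|,\qquad m=\min\{|T:H| : H<T\}\ge5 .\]

\subsection*{Previous results}
Carnahan and Childs \cite{CC} proved that $e(T,T)=2$. Byott \cite{By04} proved that no other type occurs, so that $e(T)=2$, and Tsang \cite{TsQ} extended this to quasisimple groups. For direct powers, Tsang \cite{Ts} proved that
\begin{equation}\label{tsang} e(T^n,T^n)=2^n(na+1)^{n-1},\end{equation}
and that every regular subgroup of the holomorph $\Hol(T^n)$ isomorphic to $T^n$ projects into $\Inn(T^n)$. The corresponding skew braces are studied in \cite{TsB}. Both papers assume that the type is $T^n$.

Much less was known about other types when $n\ge2$. Byott \cite{By22} showed that a non-solvable $G$ can admit a solvable type only if it has a section $\mathrm{PSL}_2(7)$. Non-solvable groups admitting a solvable type do exist \cite{DFT}. Recently Damele \cite{Da} proved that a product of two non-abelian simple groups admits no supersolvable type. To my knowledge, neither the possible types nor $e(T^n)$ had been determined for general $T$, even for $n=2$.

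\subsection*{New results}
We remove the restriction on the type, for all $T$ and all $n\ge1$.

\begin{mainthm}\label{A}
Let $N$ be a group of order $|T|^n$.
\begin{enumerate}
\item We have $e(T^n,N)>0$ if and only if $N$ is a semidirect product $T^k\rtimes T^{n-k}$, for some $0\le k\le n$ and some action.
\item Every regular subgroup of $\Hol(N)$ isomorphic to $T^n$ projects into $\Inn(N)$.
\item We have $e(T^n)=2^n(na+1)^{n-1}$, that is, every structure has type $T^n$, if and only if $n\le m$.
\end{enumerate}
\end{mainthm}

Theorem~\ref{class} parametrizes all the structures by explicit decorated trees, and this leads to an exact count. For $p\ge0$ define polynomials by the following sums over the proper subgroups $H$ of $T^p$, where $\core H$ is the normal core:
\[
P_p(y)=\sum_{H<T^p}\frac{(ay)^{|T^p:H|}}{|T^p:H|},\qquad
Q_p(y)=\sum_{H<T^p}|\Hom(H/\core H,\Aut(T))|\,\frac{(ay)^{|T^p:H|}}{|T^p:H|}.
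\]
Thus $P_0=Q_0=0$. With $P_{-1}=0$, and with primes denoting $d/dy$, put
\[
W_{p,q}=2ay+(yP_p)'+(yP_q)',\qquad R_p=\frac{Q_p+yP_p'}{a}-p\,(P_p-P_{p-1}).
\]

\begin{mainthm}\label{Bthm}
For all $n\ge1$,
\[
e(T^n)=\sum_{\substack{p,q\ge0\\ p+q\le n}}\frac{n!}{p!\,q!}\,[y^{n-p-q}]\Bigl((1-yW_{p,q}')\exp\bigl(nW_{p,q}+R_p+R_q\bigr)\Bigr).
\]
\end{mainthm}

Replacing every $P_p$ and $Q_p$ by $0$ turns the right side into $n!\,[y^n](1-2ay)e^{(2na+2)y}$, which is Tsang's number \eqref{tsang}.

\begin{mainthm}\label{C}
For fixed $T$ and $n\to\infty$,
\[ e(T^n)=n!\,\Bigl(\frac n{\log n}\Bigr)^{n/m}e^{O(n)}.\]
Hence the proportion of structures of type $T^n$ is $(\log n/n)^{n/m}e^{O(n)}$, which tends to $0$.
\end{mainthm}

Finally, we extend \eqref{tsang} to products of different simple groups.

\begin{mainthm}\label{D}
Let $G=S_1^{n_1}\times\dots\times S_t^{n_t}$, where the $S_i$ are pairwise non-isomorphic non-abelian simple groups and $n_i\ge1$. Put $a_i=|\Aut(S_i)|$ and $h_i=|\Hom(\prod_{j\ne i}S_j^{n_j},S_i)|$. Then every regular subgroup of $\Hol(G)$ isomorphic to $G$ projects into $\Inn(G)$, and
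\[ e(G,G)=\prod_{i=1}^t 2^{n_i}h_i\,(n_ia_i+h_i)^{n_i-1}.\]
\end{mainthm}

The main step is an analysis of groups that are the product of two direct powers of $T$ (Section~\ref{prod}). The use of fixed point free pairs is due to Byott and Childs \cite{BC}, and their connection with trees is due to Tsang \cite{Ts}.

\section{Notation and quoted results}

A group is \emph{semisimple} if it is a direct product of non-abelian simple groups, and a \emph{$T$-power} if it is isomorphic to some $T^j$. The trivial group is allowed in both cases. The normal subgroups of a semisimple group are the products of some of its simple factors.

Write $T^n=T_1\times\dots\times T_n$. For $g=(g_1,\dots,g_n)\in T^n$ put $g_0=1$. A non-trivial homomorphism $T^n\to T$ has the form $g\mapsto\alpha(g_i)$ for a unique $i\ge1$ and a unique $\alpha\in\Aut(T)$. We call $i$ its \emph{source}. The trivial homomorphism has source $0$.

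A \emph{regular embedding} is an injective homomorphism $G\to\Hol(N)$ whose image is regular on $N$. We use the following results. All but the first depend on the classification of finite simple groups.

\begin{itemize}
\item[(F1)] \cite{By96} The number of regular embeddings $G\to\Hol(N)$ is $e(G,N)\,|\Aut(N)|$.

\item[(F2)] \cite[\S2]{Ts} Let $\varphi_i^+,\varphi_i^-:T^n\to T$ be homomorphisms, for $1\le i\le n$. Form the multigraph on $\{0,\dots,n\}$ whose $i$th edge joins the sources of $\varphi^+_i$ and $\varphi^-_i$. The system $\varphi_i^+(g)=\varphi_i^-(g)$, $1\le i\le n$, has only the solution $g=1$ if and only if this multigraph is a tree.

\item[(F3)] \cite[Theorem 1.46]{Go} The outer automorphism group of a simple group is solvable.

\item[(F4)] \cite[Theorem 4.9]{KLST} Every simple group has a non-trivial cyclic Sylow subgroup.

\item[(F5)] If a non-abelian simple group $S$ is the product of two proper subgroups which are both $T$-powers, then $(S,T)$ is one of
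\[(A_6,A_5),\qquad (M_{12},M_{11}),\qquad (\mathrm P\Omega_8^+(q),\Omega_7(q)),\]
where $\Omega_7(q)\cong\mathrm{Sp}_6(q)$ for even $q$. Indeed, the orders of both factors are divisible by every prime dividing $|S|$, and such ``full'' factorizations are listed by Baddeley and Praeger \cite[Theorem 1.1]{BP}. See also \cite[Lemma 2.1]{DS} for this special case.
\end{itemize}

We also need some elementary facts about chief factors. If $X$ is a non-abelian chief factor of $\Gamma$, then $\Gamma/C_\Gamma(X)$ contains $\Inn(X)\cong X$ as a minimal normal subgroup with trivial centralizer. By the Jordan--H\"older theorem, the family of centralizers of the factors of a chief series does not depend on the series. Finally,
\begin{equation}\label{cent}
\text{if $\Gamma$ has no abelian composition factor, then these centralizers intersect trivially.}
\end{equation}
To see this, let $1\ne M\trianglelefteq\Gamma$, and let $U/V$ be the lowest factor of the series with $M\cap U\neq1$. Then $(M\cap U)V=U$, so $M$ does not centralize $U/V$.

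\section{Products of two semisimple groups}\label{prod}

\begin{lem}\label{key}
Let $\Gamma=AB$ with $A$ and $B$ semisimple. Let $X$ be a non-abelian minimal normal subgroup of $\Gamma$ with $C_\Gamma(X)=1$. Then $A\le X$ or $B\le X$.

Suppose that $B\le X$, and write $A=A_0\times A_1$ with $A_0=A\cap X$. Then $X=A_0B$ and $\Gamma=X\rtimes A_1$. The group $A_1$ permutes the simple factors of $X$ faithfully and transitively, and $A_0$ projects injectively to each of them.
\end{lem}

\begin{proof}
Write $X=S^k$ with $S$ simple, so that $\Gamma\le\Aut(S)\wr\Sym(k)$. Use bars for images in $\Sym(k)$, and let $K\ge X$ be the kernel of $\Gamma\to\bar\Gamma$. The group $A\cap K$ is normal in $A$, hence perfect, while $K/X\le\Out(S)^k$ is solvable. So $A\cap K=A\cap X=A_0$. Likewise $B\cap K=B\cap X=:B_0$.

Let $\mu$ and $\nu$ be the numbers of orbits of $\bar A$ and $\bar B$ on the $k$ factors. The complement $A_1$ of $A_0$ in $A$ centralizes $A_0$ and maps isomorphically onto $\bar A$. So if an element of $A_0$ has a trivial coordinate, then all its coordinates in the same $\bar A$-orbit are trivial. Projecting to one coordinate in each orbit therefore embeds $A_0$ in $S^\mu$. Likewise $B_0$ embeds in $S^\nu$.

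Put $D=\bar A\cap\bar B$. The order $|\Gamma|=|K||\bar A||\bar B|/|D|$ divides $|A||B|=|A_0||B_0||\bar A||\bar B|$. Hence
\begin{equation}\label{div} |S|^k\quad\text{divides}\quad |S|^{\mu+\nu}|D|.\end{equation}
Since $\bar A\bar B$ is transitive, every $\bar A$-orbit meets every $\bar B$-orbit. The group $D$ preserves each of these $\mu\nu$ intersections, and $k\ge\mu\nu$. Let $\ell$ be an odd prime dividing $|S|$. The $\ell$-adic valuation of $d!$ is at most $(d-1)/2$ for $d\ge1$, so that of $|D|$ is at most $(k-\mu\nu)/2$. Now \eqref{div} gives $k-\mu-\nu\le(k-\mu\nu)/2$, that is,
\[ k\le 4-(\mu-2)(\nu-2).\]

Suppose that $\bar A$ and $\bar B$ are both non-trivial. Being perfect, each has an orbit of length at least $5$. So $k\ge\mu+4$ and $k\ge\nu+4$. The displayed inequality then forces $\mu=1$ or $\nu=1$, and accordingly reads $k\le\nu+2$ or $k\le\mu+2$. This is a contradiction. Thus $A=A_0\le X$ or $B=B_0\le X$.

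If $B\le X$, then $X=(A\cap X)B$ by Dedekind's law, and $\Gamma=XA=X\rtimes A_1$. So $A_1\cong\bar A=\bar\Gamma$ is transitive. Thus $\mu=1$, which gives the last assertion.
\end{proof}

Let $\mathcal S$ be the class of non-abelian simple groups that are products of two subgroups which are $T$-powers. Every member of $\mathcal S$ contains a copy of $T$. By (F5), up to isomorphism $\mathcal S$ consists of $T$ and at most one other group.

\begin{lem}\label{prime}
There are a prime $r$ and an integer $b\ge1$ such that every group in $\mathcal S$ has cyclic Sylow $r$-subgroups of order $r^b$.
\end{lem}

\begin{proof}
If $\mathcal S=\{T\}$, use (F4). For $(A_6,A_5)$ take $r=5$, and for $(M_{12},M_{11})$ take $r=11$. In the remaining case, Zsigmondy's theorem gives a prime $r$ modulo which $q$ has order $3$. With $d=\gcd(2,q-1)$,
\[|\Omega_7(q)|=q^9(q^2-1)(q^4-1)(q^6-1)/d,\qquad |\mathrm P\Omega^+_8(q):\Omega_7(q)|=q^3(q^4-1)/d.\]
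So the orders of both groups have the same $r$-part as $q^2+q+1$. Both contain a cyclic group of order $q^2+q+1$, since $\mathrm{SL}_3(q)\le\Omega_7(q)$.
\end{proof}

\begin{prop}\label{nor}
Let $\Gamma=AB$, where $A$ and $B$ are $T$-powers. Then every non-abelian composition factor of $\Gamma$ lies in $\mathcal S$, and no composition factor has order $r$.
\end{prop}

\begin{proof}
The hypothesis passes to quotients. Let $X\cong S^k$ be a non-abelian chief factor. Lemma~\ref{key}, applied to $\Gamma/C_\Gamma(X)$, shows that $X$ is a product of two $T$-powers. The same then holds for its quotient $S$, so $S\in\mathcal S$.

Let $\Gamma$ be a counterexample of least order to the second assertion, and let $V$ be a minimal normal subgroup. Then $\Gamma/V$ has no composition factor of order $r$, so $V$ is an elementary abelian $r$-group. Put $C=C_\Gamma(V)$.

We first show that $C=V$. Every composition factor $F$ of $C/V$ satisfies
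\[H^1(F,\F_r)=H^2(F,\F_r)=0\]
for the trivial action. This is clear if $F$ has prime order different from $r$. Otherwise $F\in\mathcal S$ is perfect, and its Schur multiplier has order prime to $r$ because its Sylow $r$-subgroups are cyclic. The vanishing then follows from the universal coefficient theorem. By inflation--restriction and induction on the composition length, $H^1(C/V,\F_r)=H^2(C/V,\F_r)=0$. Hence the central extension $C$ of $C/V$ splits as $C=V\times C_0$, and $C_0$ has no quotient of order $r$. So $C_0=O^r(C)$ is normal in $\Gamma$. The group $\Gamma/C_0$ is still a counterexample, and thus $C_0=1$.

We have $A\cap V=B\cap V=1$, since $A$ and $B$ are semisimple. So $A\cong T^j$ acts faithfully on $V$. Moreover $|V||B|=|VB|$ divides $|\Gamma|$, which divides $|A||B|$. Hence $|V|$ divides $|A|$, which gives
\begin{equation}\label{dim} j\ge1,\qquad \dim_{\F_r}V\le jb.\end{equation}

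On the other hand, a non-trivial irreducible $\overline{\F}_rT$-module is faithful, so it carries a unipotent operator of order $r^b$. Its dimension is therefore at least $r^{b-1}+1\ge b+1$. An irreducible $\overline\F_rA$-module is a tensor product of irreducible modules for the simple factors of $A$. If exactly $c$ of these factors act non-trivially, its dimension is at least $(b+1)^c\ge c(b+1)$. Each simple factor of $A$ acts non-trivially on some $A$-composition factor of $V\otimes\overline\F_r$, because it acts faithfully on $V$ and is not an $r$-group. Summing over the composition factors gives $\dim V\ge j(b+1)$, contrary to \eqref{dim}.
\end{proof}

\begin{thm}\label{exact}
Let $\Gamma=AB$, where $A$ and $B$ are $T$-powers and $A\cap B=1$. Then every composition factor of $\Gamma$ is isomorphic to $T$.
\end{thm}

\begin{proof}
We have $|\Gamma|=|T|^s$ for some $s$, so the $r$-part of $|\Gamma|$ is $r^{bs}$. By Lemma~\ref{prime} and Proposition~\ref{nor}, $\Gamma$ has exactly $s$ non-abelian composition factors, and each contains a copy of $T$. Comparing orders, each is isomorphic to $T$ and there are no other composition factors.
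\end{proof}

\section{Reduction to fixed point free pairs}

Let $|N|=|G|$. A pair of homomorphisms $f_+,f_-:G\to N$ is \emph{fixed point free} if $f_+(g)=f_-(g)$ only for $g=1$. Equivalently, $g\mapsto f_+(g)f_-(g)^{-1}$ is a bijection $G\to N$. In that case $N=f_+(G)f_-(G)$, and
\begin{equation}\label{emb} \iota(g)(x)=f_+(g)\,x\,f_-(g)^{-1}\end{equation}
defines a regular embedding $\iota:G\to\Hol(N)$ whose image projects into $\Inn(N)$.

\begin{prop}\label{inner}
Let $G$ be semisimple and let $\iota:G\to\Hol(N)$ be a regular embedding.
\begin{enumerate}
\item If $G=T^n$, then every composition factor of $N$ is isomorphic to $T$.
\item If $N$ has no abelian composition factor, then $\iota$ is given by \eqref{emb} for a unique fixed point free pair.
\end{enumerate}
\end{prop}

\begin{proof}
We use the standard triple factorization attached to $\iota$. Write $\iota(g)(x)=c(g)\lambda_g(x)$. Here $\lambda:G\to\Aut(N)$ is a homomorphism, and $c:G\to N$ is a bijection with $c(gh)=c(g)\lambda_g(c(h))$. In $\Gamma=N\rtimes_\lambda G$ consider the subgroups
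\[A=\{(c(g),g):g\in G\},\qquad B=\{(1,g):g\in G\}.\]
Both are isomorphic to $G$, and $A\cap B=1$. Hence $\Gamma=AB=NA=NB$. Part (1) now follows from Theorem~\ref{exact}.

For (2), choose a chief series of $\Gamma$ through $N$. Let $X_1,\dots,X_s$ be its factors below $N$, and put $C_j=C_\Gamma(X_j)$. The image of $N$ in $\Gamma/C_j$ contains $\Inn(X_j)$. By Lemma~\ref{key} it therefore contains the image of $A$ or that of $B$. Since $\Gamma=NA=NB$, we get $\Gamma=NC_j$.

If two normal subgroups of $\Gamma$ map onto the perfect group $\Gamma/N$, then so does their commutator, and hence so does their intersection. Thus $\Gamma=NC$ with $C=C_1\cap\dots\cap C_s$. The group $N\cap C$ centralizes every factor of the chief series, so it is trivial by \eqref{cent}. Hence $\Gamma=N\times C$, and every $\lambda_g$ is inner.

Since $Z(N)=1$, there is a unique homomorphism $f_-:G\to N$ with $\lambda_g(x)=f_-(g)xf_-(g)^{-1}$. The cocycle relation shows that $f_+(g)=c(g)f_-(g)$ is a homomorphism. This pair is the only one satisfying \eqref{emb}, and it is fixed point free because $c$ is bijective.
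\end{proof}

This proves Theorem~\ref{A}(2). From now until Section~\ref{semi}, let $G=T^n$.

A \emph{triple} $(M,u_+,u_-)$ is a group $M$ together with two homomorphisms $G\to M$. An isomorphism of triples is a group isomorphism compatible with both homomorphisms. A triple is \emph{regular} if $|M|=|G|$ and $(u_+,u_-)$ is fixed point free. The group $\Aut(N)$ acts freely on the fixed point free pairs $G\to N$, because $N=f_+(G)f_-(G)$. So (F1) and Proposition~\ref{inner} give, for every $N$ of order $|G|$,
\begin{equation}\label{triples}
e(G,N)=\#\{\text{isomorphism classes of regular triples with group isomorphic to $N$}\}.
\end{equation}

\section{The classification}

For $J\subseteq\{1,\dots,n\}$ put $G_J=\prod_{i\in J}T_i$, and let $g_J$ be the projection of $g\in G$ to $G_J$.

\begin{definition}
There are two kinds of \emph{block}. Each block has a graph, a triple $(M,u_+,u_-)$, and a subgroup $X\le M$.

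An \emph{edge block} consists of an ordered pair $(i,j)$ of distinct elements of $\{0,\dots,n\}$ and an automorphism $\alpha\in\Aut(T)$, with $\alpha=\mathrm{id}$ if $0\in\{i,j\}$. Its graph is an edge joining $i$ and $j$. We put
\[M=X=T,\qquad u_+(g)=g_i,\qquad u_-(g)=\alpha(g_j).\]

A \emph{star block} consists of
\begin{itemize}
\item a sign $\ep\in\{+,-\}$, a \emph{centre} $v\in\{0,\dots,n\}$, and a set $L\subseteq\{0,\dots,n\}\setminus\{v\}$ of \emph{leaves};
\item a non-empty set $J\subseteq\{1,\dots,n\}\setminus\{v\}$ and a homomorphism
\[\sigma:G_J\to\Aut(T^L)=\Aut(T)\wr\Sym(L)\]
inducing a faithful transitive action on $L$ (so that $|L|\ge m$);
\item automorphisms $\alpha_\ell\in\Aut(T)$ for $\ell\in L$, with $\alpha_0=\mathrm{id}$ if $0\in L$.
\end{itemize}
If $v\ne0$, we require that $\sigma(G_J)\le\Sym(L)$. If $v=0$, we require that every $\alpha_\ell$ is the identity. The graph joins $v$ to each leaf. We put $X=T^L$, $M=X\rtimes_\sigma G_J$, and
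\[u_\ep(g)=\bigl((g_v)_{\ell\in L},\,g_J\bigr),\qquad u_{-\ep}(g)=\bigl((\alpha_\ell(g_\ell))_{\ell\in L},\,1\bigr).\]
\end{definition}

The map $u_\ep$ is a homomorphism because $\sigma(G_J)$ fixes $(g_v)_{\ell\in L}$. For both kinds of block, $X$ is a minimal normal subgroup of $M$ with trivial centralizer, and hence is the socle of $M$.

\begin{definition}
For a set $\B$ of blocks, let $I_+$ be the set of $i$ such that the edge block $(i,0)$ lies in $\B$, and let $I_-$ be the set of $i$ such that $(0,i)$ lies in $\B$. We call $\B$ a \emph{decorated tree} if
\begin{enumerate}
\item the edges of the graphs of its blocks, taken with multiplicity, form a tree on $\{0,\dots,n\}$;
\item every star block in $\B$ of sign $\ep$ has $J\subseteq I_\ep$.
\end{enumerate}
\end{definition}

Given a decorated tree $\B$, let $N_\B\le\prod_{\beta\in\B}M_\beta$ consist of the tuples $(x_\beta)$ satisfying the following condition.
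\begin{itemize}
\item[$(*)$] For each star block $\beta$ and each $i\in J_\beta$, the image of $x_\beta$ under $M_\beta\to G_{J_\beta}\to T_i=T$ equals $x_{\beta'}$. Here $\beta'$ is the edge block $(i,0)$ if $\beta$ has sign $+$, and $(0,i)$ if $\beta$ has sign $-$.
\end{itemize}
An element of $N_\B$ is determined by its $X_\beta$-components, and these can be chosen freely. Thus
\begin{equation}\label{NB}
N_\B\cong\Bigl(\prod_{\text{star blocks}}X_\beta\Bigr)\rtimes\Bigl(\prod_{\text{edge blocks}}T\Bigr),\qquad |N_\B|=|T|^n.
\end{equation}
The homomorphisms $f_{\B,\pm}=(u_{\beta,\pm})_{\beta\in\B}$ take values in $N_\B$.

\begin{thm}\label{class}
The map $\B\mapsto(N_\B,f_{\B,+},f_{\B,-})$ is a bijection from the decorated trees to the isomorphism classes of regular triples. Hence $e(T^n,N)$ is the number of decorated trees $\B$ with $N_\B\cong N$.
\end{thm}

\begin{proof}
Let $(N,f_+,f_-)$ be a regular triple. All composition factors of $N$ are isomorphic to $T$, by Proposition~\ref{inner}. Let $(X_\beta)$ be the factors of a chief series, put $M_\beta=N/C_N(X_\beta)$, and identify $X_\beta$ with the socle of $M_\beta$. Let $u_{\beta,\pm}:G\to M_\beta$ be induced by $f_\pm$. We call $(M_\beta,u_{\beta,+},u_{\beta,-})$ the \emph{local triples}. Up to isomorphism and order, they depend only on the isomorphism class of $(N,f_+,f_-)$.

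\smallskip
\emph{Step 1: the shape of a local triple.} Fix $\beta$ and omit it from the notation. We have $M=u_+(G)u_-(G)$, so by Lemma~\ref{key} at least one of the two factors lies in $X$.

If both do, then $M=X$ is simple, and we call $\beta$ \emph{simple}. There is a unique identification of $M$ with $T$ for which the first non-trivial map among $u_+,u_-$ is a coordinate projection. We make this identification.

Otherwise there is a unique sign $\ep$ with $u_\ep(G)\not\le X$. Put $J=\{i:u_\ep(T_i)\not\le X\}$, which is non-empty, and apply Lemma~\ref{key} with $A=u_\ep(G)$. The non-trivial groups $u_\ep(T_i)$ are the distinct simple factors of $A$. So $u_\ep$ maps $G_J$ isomorphically onto $A_1$, and we use it to identify these groups. Then $M=X\rtimes G_J$, and $G_J$ is faithful and transitive on the simple factors of $X$. Since $A_0$ embeds in $T$, at most one index $v\notin J$ has $u_\ep(T_v)\ne1$. Put $v=0$ if there is none. Then
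\[u_\ep(g)=(\delta(g),g_J),\]
where $\delta:G\to X$ is a homomorphism with image $A_0$. This image is centralized by $G_J$. By the last assertion of Lemma~\ref{key}, every coordinate of $\delta$ has source $v$.

\smallskip
\emph{Step 2: gluing.} By \eqref{cent}, $N$ embeds in $\prod M_\beta$. Let $\beta$ be non-simple of sign $\ep$, and let $i\in J_\beta$. The composite
\[\pi:N\to M_\beta\to G_{J_\beta}\to T_i=T\]
satisfies $\pi f_\ep(g)=g_i$ and $\pi f_{-\ep}(g)=1$. Now $N/\ker\pi$ is a chief factor whose centralizer is $\ker\pi$. So $\ker\pi=C_N(X_{\beta'})$ for some simple $\beta'$. By the identification made in Step 1, the map $N\to M_{\beta'}=T$ is exactly $\pi$. Thus the local triple at $\beta'$ is that of the edge block $(i,0)$ if $\ep=+$, and that of $(0,i)$ if $\ep=-$.

It follows that $N$ lies in the subgroup of $\prod M_\beta$ defined by the equations $(*)$. That subgroup has order $\prod|X_\beta|=|N|$, so it equals $N$. In particular, $f_+(g)=f_-(g)$ if and only if the $X_\beta$-components of the two sides agree for all $\beta$. This is a system of $n$ equations as in (F2), one for each simple factor of each $X_\beta$. Since $(f_+,f_-)$ is fixed point free, the multigraph of this system is a tree.

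\smallskip
\emph{Step 3: normalization.} A tree has no loops or multiple edges. So for simple $\beta$ the maps $u_+,u_-$ have distinct sources, and the local triple is that of an edge block.

For non-simple $\beta$, the coordinates of $u_{-\ep}:G\to X$ have pairwise distinct sources, all different from $v$. Let $L$ be the set of these sources, and use it to label the simple factors of $X$. If $v\neq0$, identify each factor with $T$ in the unique way that gives $\delta(g)=(g_v)_{\ell\in L}$. Then $G_J$ fixes the diagonal of $T^L$ pointwise, so it acts through $\Sym(L)$. If $v=0$, then $0\notin L$, and we identify each factor with $T$ in the unique way that gives $u_{-\ep}(g)=(g_\ell)_{\ell\in L}$. In both cases the local triple becomes that of a star block.

No choices were made in extracting a block from a local triple, and when this procedure is applied to the triple of a block it returns that block. So each local triple is isomorphic to the triple of exactly one block. By Step 2 these blocks form a decorated tree $\B$, and $(N,f_+,f_-)\cong(N_\B,f_{\B,+},f_{\B,-})$.

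\smallskip
\emph{Step 4: the converse.} Let $\B$ be any decorated tree. The equation $f_{\B,+}(g)=f_{\B,-}(g)$ is equivalent to the equality of all $X_\beta$-components. This is a system as in (F2), whose multigraph is the tree underlying $\B$. So the triple of $\B$ is regular.

By \eqref{NB}, $N_\B$ has a normal series with factors $X_\beta$, with the star blocks at the bottom. It acts on the factor $X_\beta$ through the surjection $N_\B\to M_\beta$. So this is a chief series, and the local triples are those of the blocks of $\B$. Hence $\B$ is determined by the isomorphism class of its triple. The last assertion of the theorem follows from \eqref{triples}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Part (2) was proved above. By Theorem~\ref{class} and \eqref{NB}, every type has the form $T^k\rtimes T^{n-k}$. Conversely, let $N=T^k\rtimes T^{n-k}$. The two projections of $G=T^k\times T^{n-k}$, followed by the inclusions into $N$, form a fixed point free pair. This proves (1).

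A decorated tree containing a star block also contains an edge block, so it has at least $m+1$ edges. Thus for $n\le m$ there are no star blocks, and $N_\B\cong T^n$ for all $\B$. For $n>m$, let $T$ act on $T^{n-1}$ by permuting $m$ coordinates transitively. The group $T^{n-1}\rtimes T$ is a type by (1). It is not isomorphic to $T^n$, because it has a minimal normal subgroup $T^m$. Together with \eqref{tsang}, this proves (3).
\end{proof}

\section{The exact count}

\begin{lem}\label{stars}
Fix a sign, a centre $v$, a set $L$ of $k\ge2$ leaves, and a set $I\subseteq\{1,\dots,n\}\setminus\{v\}$ of size $p$. The number of star blocks with these data and with $J\subseteq I$ is
\[
k!\,[y^k]P_p\ \text{ if }0\notin L\cup\{v\},\qquad
\frac{k!}a\,[y^k]P_p\ \text{ if }0\in L,\qquad
\frac{k!}a\,[y^k]Q_p\ \text{ if }v=0.
\]
\end{lem}

\begin{proof}
Choosing $J\subseteq I$ and a faithful transitive action of $G_J$ on $L$ is the same as choosing a transitive action of $G_I\cong T^p$ on $L$. Fix $\ell_0\in L$. Each subgroup $H$ of index $k$ in $G_I$ is the stabilizer of $\ell_0$ in exactly $(k-1)!$ such actions. If $v\ne0$, it remains to choose the $\alpha_\ell$. There are $a^k$ choices if $0\notin L$, and $a^{k-1}$ if $0\in L$.

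If $v=0$, it remains to lift the permutation action to a homomorphism $\sigma:G_J\to\Aut(T)\wr\Sym(L)$. The stabilizer of $\ell_0$ in $G_J$ is isomorphic to $H/\core H$. For each $\ell\ne\ell_0$ choose $t_\ell\in G_J$ taking $\ell_0$ to $\ell$. As for any induced action, a lift is specified freely and uniquely by the action of the stabilizer on the factor $\ell_0$, together with the $k-1$ isomorphisms from the factor $\ell_0$ to the factors $\ell$ induced by the $t_\ell$. So there are $|\Hom(H/\core H,\Aut(T))|\,a^{k-1}$ lifts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Bthm}]
We count decorated trees. The sets $I_+$ and $I_-$ are disjoint, since there are no multiple edges. Fix them, with sizes $p$ and $q$, and call the remaining $d=n-p-q$ non-zero vertices \emph{ordinary}.

Root the tree at $0$. Each block has a unique vertex nearest to $0$, its \emph{top}. Each non-zero vertex is a non-top vertex of exactly one block. The edge blocks with top $0$ are already fixed, and their non-top vertices are the elements of $I_+\cup I_-$. So the non-top vertices of every other block are ordinary.

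We list the exponential generating functions for these other blocks with a given top, with $y$ marking the non-top vertices. Suppose first that the top is ordinary. Edge blocks contribute $2ay$. By Lemma~\ref{stars}, stars whose centre is the top contribute $P_p+P_q$. Stars in which the top is a leaf contribute $yP_p'+yP_q'$, since the centre must be chosen among the non-top vertices. The total is $W=W_{p,q}$.

If the top lies in $I_\ep$, the only change is that a star of sign $\ep$ centred at the top cannot have the top in its set $J$. So for a top in $I_+$ or $I_-$ we get, respectively,
\[W_+=W-(P_p-P_{p-1}),\qquad W_-=W-(P_q-P_{q-1}).\]
If the top is $0$, only stars remain to be counted, and Lemma~\ref{stars} gives
\[W_0=(Q_p+Q_q+yP_p'+yP_q')/a.\]

The part of the tree descending from an ordinary vertex consists of that vertex and a set of blocks with that top, with a part of the same kind attached at each of their non-top vertices. Its exponential generating function $Y(x)$, with $x$ marking ordinary vertices, therefore satisfies $Y=x\exp W(Y)$. In the same way, the number of decorated trees with the given $I_\pm$ is
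\[d!\,[x^d]\,F(Y(x)),\qquad\text{where } F=\exp(pW_++qW_-+W_0).\]
The Lagrange inversion formula \cite{Ge} states that if $Y=x\phi(Y)$ with $\phi(0)\neq0$, then $[x^d]F(Y(x))=[y^d]\,(1-y\phi'/\phi)\phi^dF$. There are $n!/(p!\,q!\,d!)$ choices of $I_\pm$. Hence the number of decorated trees with $|I_+|=p$ and $|I_-|=q$ is
\begin{equation}\label{term}
E_{p,q}=\frac{n!}{p!\,q!}\,[y^d]\Bigl((1-yW')\exp(dW+pW_++qW_-+W_0)\Bigr).
\end{equation}
The argument of the exponential equals $nW+R_p+R_q$. Now sum over $p$ and $q$, and apply Theorem~\ref{class}.
\end{proof}

\begin{example}
New types first appear at $n=m+1$. Let $s$ be the number of subgroups $H$ of index $m$ in $T$, and let $\eta$ be the sum of $|\Hom(H,\Aut(T))|$ over them. A decorated tree with a star then consists of one edge block on $\{0,i\}$ and one star with $m$ leaves and $J=\{i\}$. Either $0$ is the centre, or $0$ is a leaf, or $i$ is a leaf. Lemma~\ref{stars} gives
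\[e(T^{m+1})-e(T^{m+1},T^{m+1})=2(m+1)\,(m-1)!\,a^{m-1}(\eta+ms+msa).\]
For $T=A_5$ we have $m=s=5$, $a=120$ and $\eta=5\,|\Hom(A_4,\Sym(5))|=705$. So $e(A_5^n)=2^n(120n+1)^{n-1}$ for $n\le5$, whereas
\[e(A_5^6)=2^6\cdot721^5+288\cdot120^4\cdot3730.\]
\end{example}

\section{The growth rate}

In this section all constants depend only on $T$.

\begin{lem}\label{deg}
If $T^j$, with $j\ge1$, acts faithfully and transitively on $k$ points, then $k\ge m^{\lceil j/2\rceil}$ and $k\ge jm$.
\end{lem}

\begin{proof}
Choose a minimal set of simple factors whose product is transitive, say $T_1,\dots,T_c$. For $i\le c$, the group $T_i$ permutes the orbits of $T_1\cdots T_{i-1}$ non-trivially, since otherwise it could be omitted. Orbits of a normal subgroup all have the same length, so adjoining $T_i$ multiplies this length by at least $m$. Hence $k\ge m^c$. The product of the other $j-c$ factors centralizes a transitive group, so it is semiregular, and $k\ge|T|^{j-c}$.

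These bounds give $k\ge m^{\lceil j/2\rceil}$. Since $m\ge5$, this is at least $jm$ unless $j=2$. If $j=2$, they give $k\ge\min(m^2,|T|)\ge2m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
\emph{Upper bound.} Every decorated tree has $I_+\cup I_-\neq\emptyset$, since it has a block containing $0$. So we may assume that $t=p+q\ge1$ in \eqref{term}.

A proper subgroup $H<T^p$ of index $k$ is determined by the set of simple factors not contained in it, say $j$ in number, and by a core-free subgroup of index $k$ in their product $T^j$. That subgroup is isomorphic to $H/\core H$. By Lemma~\ref{deg}, $j\le k/m$ and $j=O(\log k)$. For each $j$ there are at most $t^{k/m}$ choices of the set of factors. Every subgroup of $T^j$ is generated by at most $j\log_2|T|$ elements. So the number of pairs consisting of a subgroup of $T^j$ and a homomorphism from it to $\Aut(T)$ is at most
\[(a|T|^j)^{j\log_2|T|}=e^{O(j^2)}=e^{O(k)}.\]
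Thus $[y^k]Q_p\le e^{O(k)}t^{k/m}$. The same bound holds for $P_p$ and $P_{p-1}$, and with $q$ in place of $p$.

Consequently there is a constant $C\ge1$ such that, with $\Lambda=Ct^{1/m}$, the coefficient of $y^k$ in each of $W,W_+,W_-,W_0$ lies between $0$ and $\Lambda^k$. These series have no constant term, so each is at most $1$ at $y=1/(2\Lambda)$. Discarding the non-positive contribution of $-yW'$ in \eqref{term}, we get
\[E_{p,q}\le\frac{n!}{p!\,q!}\,(2\Lambda)^ne^{n+1}.\]
Since $\sum_{p+q=t}1/(p!\,q!)=2^t/t!$, it follows that
\[e(T^n)\le n!\,e^{O(n)}\max_{1\le t\le n}\frac{t^{n/m}}{t!}.\]
Write $t=\theta n/\log n$. If $\theta>1$ and $n$ is large, then $t!\ge(t/e)^t\ge e^{\theta n/2}\ge\theta^{n/m}$. The inequality $t!\ge\theta^{n/m}$ is trivial if $\theta\le1$. So the maximum is at most $(n/\log n)^{n/m}$.

\smallskip
\emph{Lower bound.} For large $n$, choose $p\equiv n\pmod m$ with $n/\log n\le p<n/\log n+m$, and put $c=(n-p)/m$. Take the edge blocks $(i,0)$ for $1\le i\le p$. Partition $\{p+1,\dots,n\}$ into an ordered list of $m$-element sets $L_1,\dots,L_c$. For each $h$ take a star block of sign $+$ with leaves $L_h$, with centre $0$ if $h=1$ and centre $\min L_{h-1}$ otherwise. Its set $J$ may be any one-element subset of $\{1,\dots,p\}$.

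Different choices of the list and of the sets $J$ give different decorated trees. Hence
\[e(T^n)\ge\frac{(n-p)!}{(m!)^c}\,p^c\ge n!\,\Bigl(\frac n{\log n}\Bigr)^{n/m}e^{-O(n)},\]
where we used $p^p\le n^p=e^{O(n)}$. The last assertion of the theorem follows because \eqref{tsang} is $n!\,e^{O(n)}$.
\end{proof}

\section{Arbitrary semisimple Galois groups}\label{semi}

\begin{proof}[Proof of Theorem~\ref{D}]
Proposition~\ref{inner}(2) with $N=G$ gives the first assertion. Together with (F1), it shows that $e(G,G)=\Phi(G)/|\Aut(G)|$, where $\Phi(G)$ is the number of fixed point free pairs of endomorphisms of $G$.

Number the factors so that $|S_1|$ is largest, and write $G=G_1\times G_2$ with $G_1=S_1^{n_1}$. Every homomorphism $S_1\to S_i$ with $i>1$ is trivial. So every endomorphism of $G$ preserves $G_1$ and induces an endomorphism of $G/G_1\cong G_2$.

A pair $(f_+,f_-)$ is fixed point free if and only if the induced pairs on $G_1$ and on $G/G_1$ both are. Sufficiency is clear, and so is necessity for $G_1$. Necessity for $G/G_1$ holds because surjectivity of $g\mapsto f_+(g)f_-(g)^{-1}$ passes to the quotient.

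Hence $\Phi(G)/\Phi(G_2)$ is the number of pairs of homomorphisms $G\to G_1$ whose restrictions to $G_1$ are fixed point free. Such a pair consists of $2n_1$ homomorphisms $G\to S_1$. By (F2), the condition is that the sources of their restrictions to $G_1$ define a tree on $\{0,\dots,n_1\}$. Each tree arises from $2^{n_1}n_1!$ assignments of sources, obtained by ordering and orienting its edges.

There are $h_1$ homomorphisms $G\to S_1$ whose restriction has source $0$. There are $a_1$ with any given non-zero source, since such a homomorphism maps $G_1$ onto $S_1$ and is therefore trivial on $G_2$. The weighted Cayley formula for trees on $\{0,\dots,n_1\}$ reads $\sum_{\text{trees}}\prod_vx_v^{\deg v-1}=(\sum_v x_v)^{n_1-1}$. It gives
\[
\frac{\Phi(G)}{\Phi(G_2)}=2^{n_1}n_1!\sum_{\text{trees}}h_1^{\deg0}a_1^{2n_1-\deg0}
=2^{n_1}n_1!\,a_1^{n_1}h_1(n_1a_1+h_1)^{n_1-1}.
\]
We have $|\Aut(G)|=n_1!\,a_1^{n_1}|\Aut(G_2)|$. For $i>1$, the number $h_i$ is the same for $G$ as for $G_2$. The formula follows by induction on $t$, starting from the trivial group.
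\end{proof}

Proposition~\ref{inner}(1) does not extend to arbitrary semisimple groups. The regular action of $A_5$ gives a factorization $A_{60}=A_{59}A_5$ with trivial intersection, so the simple group $A_{60}$ is a type for the Galois group $A_{59}\times A_5$.

\end{document}
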